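\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}\large\bf
A short proof of ill-posedness for the full compressible\\
Navier--Stokes system at the endpoint $p=3$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
Aoki and Iwabuchi showed that the Navier--Stokes system for an ideal gas in
$\R^3$ is ill-posed in $\dot B^1_{3,1}\times\dot B^0_{3,1}\times\dot B^{-1}_{3,1}$.
We give a short, self-contained proof of their theorem.
The initial velocity is a shear wave with a fixed amplitude $a(x)$.
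One application of the contraction principle shows that, as the frequency tends
to infinity, the temperature at the viscous time converges weakly to a multiple
of $a^2$. Norm inflation then follows from Fatou's lemma and the fact that
$|x|^{-1}\notin L^3(\R^3)$.
\end{minipage}
\end{center}

\section{Introduction}

The density $\tilde\rho$, velocity $u$ and temperature $\theta$ of a viscous,
heat-conducting ideal gas in $\R^3$ obey
\begin{equation}\tag{cNS}\label{cNS}
\left\{
\begin{aligned}
&\partial_t\tilde\rho+\dv(\tilde\rho u)=0,\\
&\partial_t(\tilde\rho u)+\dv(\tilde\rho u\otimes u)+\nabla(\tilde\rho\theta)=\mathcal Lu,\\
&\partial_t(\tilde\rho\theta)+\dv(\tilde\rho\theta u)+\tilde\rho\theta\dv u
  -\kappa\Delta\theta=Q(\nabla u).
\end{aligned}
\right.
\end{equation}
Here $\nabla u=(\partial_iu_j)_{i,j}$,
\[
\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad
Q(\nabla u)=\frac\mu2\,\big|\nabla u+(\nabla u)^T\big|^2+\lambda(\dv u)^2,
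\]
and matrices carry the Frobenius norm. Our only assumptions on the constants are
$\mu>0$, $2\mu+\lambda>0$ and $\kappa>0$.
In terms of $\rho=\tilde\rho-1$, the Cauchy problem reads
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\rho+\dv\big((1+\rho)u\big)=0,\\
&(1+\rho)\big(\partial_tu+(u\cdot\nabla)u\big)-\mathcal Lu
  +\nabla\big((1+\rho)\theta\big)=0,\\
&(1+\rho)\big(\partial_t\theta+\dv(\theta u)\big)-\kappa\Delta\theta=Q(\nabla u),\\
&(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0).
\end{aligned}
\right.
\end{equation}
We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\|\cdot\|_p$ for the
norm of $L^p(\R^3)$.

\vskip3mm
\noindent{\bf Definition} (The Besov spaces).
Fix $\phi_0\in\mathcal S(\R^3)$ with $\widehat{\phi_0}$ supported in
$\{1/2\le|\xi|\le2\}$, such that the functions $\phi_j=2^{3j}\phi_0(2^j\cdot)$ satisfy
$\sum_{j\in\mathbb Z}\widehat{\phi_j}=1$ away from the origin.
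The space $\dot B^s_{p,1}$ consists of the tempered distributions, modulo
polynomials, for which
\[
\|f\|_{\dot B^s_{p,1}}:=\sum_{j\in\mathbb Z}2^{sj}\|\phi_j*f\|_p<\infty.
\]

\vskip3mm
\noindent{\bf A. Strong solutions in critical spaces.}

The map
$(\rho,u,\theta)\mapsto(\rho,\alpha u,\alpha^2\theta)(\alpha^2t,\alpha x)$
sends solutions of \eqref{sys} to solutions, and the spaces
$\dot B^{3/p}_{p,1}\times\dot B^{-1+3/p}_{p,1}\times\dot B^{-2+3/p}_{p,1}$
are critical for it. Local existence and uniqueness hold in these spaces for
$1<p<3$; see Danchin \cite{Da} and Chikami--Danchin \cite{ChDa}.
Chen--Miao--Zhang \cite{CMZ} proved norm inflation for $p>3$, and
Aoki--Iwabuchi \cite{AI} settled the endpoint $p=3$.
The two-dimensional problem was treated by Iwabuchi--Ogawa \cite{IO}, and
Besov spaces with summation index $\infty$ by Yu--Li \cite{YL}.

\vskip3mm
\noindent{\bf B. Methods for proving ill-posedness.}

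The mechanism found in \cite{CMZ} is that the heating term $Q(\nabla u)$ turns high
frequencies of the velocity into low frequencies of the temperature.
At $p=3$ the gain is only logarithmic. To capture it, \cite{AI} multiplies a single
oscillation by a sum of widely separated dyadic bumps, whose number is tied to the
frequency. The solution is expanded in a power series, as in \cite{IO,YL}.
All terms of the series are estimated inductively in a modulation space, and the
quadratic term is bounded from below by controlling the interactions between the bumps.

For dispersive equations, instability and norm inflation have also been derived from
geometric optics in the Wiener algebra, where oscillating modes create a
non-oscillating one; see Carles--Dumas--Sparber \cite{CDS} and Bhimani--Carles \cite{BC}.
We adopt this point of view to reprove the theorem of \cite{AI}.

\begin{thm}\label{main}
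There are velocities $u_{0,N}\in\mathcal S(\R^3)$, times $T_N>0$ with $T_N\to0$, and
smooth solutions $(\rho_N,u_N,\theta_N)$ of \eqref{sys} on $[0,T_N]\times\R^3$
starting from $(0,u_{0,N},0)$, for which
\[
\|u_{0,N}\|_{\dot B^0_{3,1}}\to0
\quad\text{and}\quad
\|\theta_N(T_N)\|_{\dot B^{-1}_{3,1}}\to\infty
\qquad(N\to\infty).
\]
These solutions satisfy $1+\rho_N\ge1/2$ and belong to
$C([0,T_N];H^k\cap\dot B^s_{3,1})$ for all $k\ge0$ and $s>-2$.
In particular, \eqref{sys} is ill-posed in
$\dot B^1_{3,1}\times\dot B^0_{3,1}\times\dot B^{-1}_{3,1}$.
\end{thm}

\noindent{\bf Remark.}
\begin{enumerate}
\item
From \cite{CMZ,AI} we keep the mechanism, and from \cite{AI} the use of one modulated
oscillation observed at its viscous time. The simplification comes from fixing the
amplitude \emph{before} sending the frequency to infinity. A weak limit of the
temperature is then enough, so the errors need only be small in $L^\infty$, and no
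interactions between bumps have to be estimated.
\item
A single contraction replaces the power series. Its norm is an exponentially
weighted Wiener norm of the kind used by Duchon--Robert \cite{DR}. The radius of
analyticity decreases in time, which is the classical device behind the abstract
Cauchy--Kovalevskaya theorem \cite{Ni}. No result from the papers cited here is used
in the proof.
\end{enumerate}

\section{Preliminary}

We set up a Banach algebra, a linear estimate in it, and a lower bound for Besov
norms. The algebra consists of functions of $(\tau,y)\in[0,1]\times\R^3$ and depends
on a parameter $0<\ep\le1$. All constants in this section are independent of $\ep$.

\vskip3mm
\noindent{\bf Definition} (The algebra $X$).
Let $X$ be the space of real functions $f(\tau,y)$ whose Fourier transform in $y$ is
continuous on $[0,1]\times\R^3$ and satisfies
\[
\|f\|_X:=\|f^*\|_1+\ep^6\|f^*\|_\infty<\infty,
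\qquad\text{where}\quad
f^*(\xi):=\sup_{0\le\tau\le1}e^{(2-\tau)|\xi|}\,|\widehat f(\tau,\xi)|.
\]
We use the same notation for vector- and matrix-valued functions, and put
\[
\|U\|_Y:=\|U\|_X+\|\nabla U\|_X+\|\partial_\tau U\|_X.
\]
The term $\ep^6\|f^*\|_\infty$ is included to ensure that our solutions have finite
Sobolev and Besov norms.

\begin{lem}\label{alg}
$X$ is a Banach space, $\sup|f|\le\|f\|_X$, and $\|fg\|_X\le\|f\|_X\|g\|_X$.
\end{lem}

\begin{proof}
The Fourier transforms of a Cauchy sequence converge uniformly, and Fatou's lemma
gives convergence in $X$. The first inequality follows from Fourier inversion.
Next, $\widehat{fg}=(2\pi)^{-3}\widehat f*\widehat g$ is continuous by dominated
convergence. Since $|\xi|\le|\xi-\eta|+|\eta|$, we have $(fg)^*\le f^**g^*$, and
Young's inequality gives $\|fg\|_X\le\|f^*\|_1\|g\|_X$.
\end{proof}

Let $A$ be the operator $A(r,v,\vartheta)=(0,\mathcal Lv,\kappa\Delta\vartheta)$,
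acting on functions with values in $\R\times\R^3\times\R=\R^5$.

\begin{prop}[Maximal regularity]\label{lin}
For $f\in X^5$, the function $Sf(\tau):=\int_0^\tau e^{(\tau-s)A}f(s)\,ds$ satisfies
\[
(\partial_\tau-A)Sf=f,\qquad Sf(0)=0,\qquad \|Sf\|_Y\le C\|f\|_X.
\]
\end{prop}

\begin{proof}
The symbol $M(\xi)$ of $-A$ is a real symmetric matrix, even in $\xi$, whose
eigenvalues $0$, $\mu|\xi|^2$, $(2\mu+\lambda)|\xi|^2$, $\kappa|\xi|^2$ are
nonnegative. The function $W=Sf$ is defined by the ordinary differential equation
\[
\partial_\tau\widehat W+M(\xi)\widehat W=\widehat f,\qquad \widehat W(0,\xi)=0,
\]
so $W$ is real, and $\widehat W$, $\partial_\tau\widehat W$ are continuous.
Fix $\xi$, and let $z(\tau)$ and $g(\tau)$ be the components of $\widehat W$ and
$\widehat f$ along a unit eigenvector with eigenvalue $m\ge0$.
Then $z'+mz=g$ and $|g(s)|\le e^{-(2-s)|\xi|}f^*(\xi)$. Hence, for $0\le\tau\le1$,
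\[
e^{(2-\tau)|\xi|}|z(\tau)|
\le f^*(\xi)\int_0^\tau e^{-(\tau-s)(m+|\xi|)}\,ds
\le\frac{2f^*(\xi)}{1+|\xi|+m}.
\]
Together with $z'=g-mz$, this gives
$e^{(2-\tau)|\xi|}\big(|z|+|\xi||z|+|z'|\big)\le3f^*(\xi)$.
Summing over an orthonormal basis of eigenvectors, we obtain
$W^*+(\nabla W)^*+(\partial_\tau W)^*\le Cf^*$ pointwise.
\end{proof}

\begin{lem}\label{pot}
For $1\le p\le\infty$ and $f\in\mathcal S(\R^3)$,
\[
\Big|\int_{\R^3}\frac{f(x)}{|x|}\,dx\Big|\le C\|f\|_{\dot B^{-2+3/p}_{p,1}}.
\]
\end{lem}

\begin{proof}
Take $K\in\mathcal S(\R^3)$ with $\widehat K(\xi)=|\xi|^{-2}$ for $1/2\le|\xi|\le2$.
Then $K_j:=2^jK(2^j\cdot)$ satisfies $\widehat{K_j}=|\xi|^{-2}$ on the support of
$\widehat{\phi_j}$, and therefore
\[
\int\frac{f(x)}{4\pi|x|}\,dx
=\frac1{(2\pi)^3}\int\frac{\widehat f(\xi)}{|\xi|^2}\,d\xi
=\sum_{j\in\mathbb Z}(K_j*\phi_j*f)(0).
\]
Now apply H\"older's inequality, with $\|K_j\|_{p'}=2^{(-2+3/p)j}\|K\|_{p'}$.
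\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\mathcal S_c$ be the set of real Schwartz functions on $\R^3$ with compactly
supported Fourier transform, and let $e_1,e_2,e_3$ be the standard basis.
For $a\in\mathcal S_c$ and $0<\ep\le1$, our initial data are
\begin{equation}\label{data}
\rho_0=0,\qquad
u_0^\ep(x)=a(x)\sin(x_1/\ep^2)\,e_2,\qquad
\theta_0=0.
\end{equation}
The first proposition makes the data small while $a^2$ is large.

\begin{prop}\label{amp}
There are constants $C_0,c_0>0$ with the following property. For each
$N\in\mathbb N$ there is $a\in\mathcal S_c$ such that, for all sufficiently small $\ep$,
\[
\|u_0^\ep\|_{\dot B^0_{3,1}}\le\frac{C_0}N,\qquad
\|a^2\|_{\dot B^{-1}_{3,1}}\ge c_0N.
\]
\end{prop}

\begin{proof}
Let $\Omega=\{1<|x|<L\}$ and $\ell=\int_\Omega|x|^{-3}dx=4\pi\log L$.
The function $b=(2N)^{-1}\ell^{-1/3}|x|^{-1}\mathbf 1_\Omega$ satisfies
\[
\|b\|_3=\frac1{2N},\qquad
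\int_\Omega\frac{b^2}{|x|}\,dx=\frac{\ell^{1/3}}{4N^2}.
\]
Fix $L$ so that the last quantity exceeds $N$. Both left-hand sides are continuous
functions of $b$ in the real space $L^3$, in which $\mathcal S_c$ is dense.
So there is $a\in\mathcal S_c$ with
\begin{equation}\label{a}
\|a\|_3\le\frac1N,\qquad
\int_{\R^3}\frac{a^2}{|x|}\,dx\ge\int_\Omega\frac{a^2}{|x|}\,dx\ge N.
\end{equation}
Lemma \ref{pot} with $p=3$ gives the lower bound.
For small $\ep$, the Fourier transform of $u_0^\ep$ is supported in
$\{\ep^{-2}/2\le|\xi|\le2\ep^{-2}\}$. Thus at most five of the functions
$\phi_j*u_0^\ep$ are nonzero, and
$\|u_0^\ep\|_{\dot B^0_{3,1}}\le5\|\phi_0\|_1\|a\|_3$.
\end{proof}

The second proposition constructs the solution and finds the limit of its
temperature. This limit is exactly the mean kinetic energy that the wave has lost to
viscosity.

\begin{prop}\label{sol}
Fix $a\in\mathcal S_c$. For all sufficiently small $\ep$, the problem \eqref{sys},
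\eqref{data} has a smooth solution $(\rho^\ep,u^\ep,\theta^\ep)$ on
$[0,\ep^4]\times\R^3$. It satisfies $1+\rho^\ep\ge1/2$ and belongs to
$C([0,\ep^4];H^k\cap\dot B^s_{3,1})$ for all $k\ge0$ and $s>-2$. Moreover,
\begin{equation}\label{lim}
\theta^\ep(\ep^4)\to c_\mu a^2\quad\text{in }\mathcal S'(\R^3)\text{ as }\ep\to0,
\qquad\text{where }c_\mu=\frac{1-e^{-2\mu}}4.
\end{equation}
\end{prop}

\begin{proof}
In this proof $C$ may depend on $a$ but not on $\ep$, and $O(\ep^n)$ denotes a quantity
bounded by $C\ep^n$ uniformly in space and time.

\vskip2mm
\noindent{\it Step 1: Rescaling.}
Put $\tau=t/\ep^4$, $y=x/\ep^2$ and
\[
\rho^\ep(t,x)=\ep\,r(\tau,y),\qquad
u^\ep(t,x)=v(\tau,y),\qquad
\theta^\ep(t,x)=\ep^{-1}\vartheta(\tau,y).
\]
Multiplying the three equations of \eqref{sys} by $\ep^3$, $\ep^4$ and $\ep^5$
respectively, we see that they are equivalent to the following system for
$U=(r,v,\vartheta)$:
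\begin{equation}\label{res}
(\partial_\tau-A)U=\ep F(U),\qquad
F(U)=
\begin{pmatrix}
-\dv\big((1+\ep r)v\big)\\[2pt]
-\ep(1+\ep r)(v\cdot\nabla)v-\nabla\big((1+\ep r)\vartheta\big)-r\,\partial_\tau v\\[2pt]
Q(\nabla v)-\ep(1+\ep r)\dv(\vartheta v)-r\,\partial_\tau\vartheta
\end{pmatrix}.
\end{equation}
Each component of $F(U)$ is a polynomial in $\ep$ and the entries of
$U,\nabla U,\partial_\tau U$, and $F(0)=0$. By Lemma \ref{alg}, on each set
$\{\|U\|_Y\le R\}$ the map $F$ is bounded and Lipschitz from the norm of $Y$ to that of
$X$, uniformly in $\ep$.

\vskip2mm
\noindent{\it Step 2: Existence.}
The function
\[
\overline U=(0,V,0),\qquad V(\tau,y)=e^{-\mu\tau}a(\ep^2y)\sin y_1\;e_2,
\]
has the required initial value. For any fixed $b\in\mathcal S_c$, the functions
$e^{-\mu\tau}b(\ep^2y)\sin y_1$ and $e^{-\mu\tau}b(\ep^2y)\cos y_1$ are bounded in $X$
uniformly in $\ep$. Indeed, their Fourier transforms are supported in a fixed ball and
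dominated by $\sum_\pm\ep^{-6}|\widehat b(\ep^{-2}(\xi\pm e_1))|$.
Now $e^{-\mu\tau}\sin y_1\,e_2$ is annihilated by $\partial_\tau-\mathcal L$, and each
derivative that falls on $a(\ep^2y)$ produces a factor $\ep^2$. Hence
\begin{equation}\label{app}
\|\overline U\|_Y\le C,\qquad \|(\partial_\tau-A)\overline U\|_X\le C\ep^2.
\end{equation}
We look for $U=\overline U+Sf$ with $f\in X^5$. Then \eqref{res} becomes
\[
f=\Phi(f):=\ep F(\overline U+Sf)-(\partial_\tau-A)\overline U.
\]
By Proposition \ref{lin}, Step 1 and \eqref{app}, all $f,g$ in the closed unit ball of
$X^5$ satisfy
\[
\|\Phi(f)\|_X\le C\ep,\qquad \|\Phi(f)-\Phi(g)\|_X\le C\ep\|f-g\|_X.
\]
For small $\ep$, the map $\Phi$ is therefore a contraction of this ball. Its fixed
point gives a solution $U$ of \eqref{res} with $U(0)=\overline U(0)$ and
\begin{equation}\label{err}
\|U-\overline U\|_Y\le C\ep.
\end{equation}
In particular $r=O(\ep)$, so $1+\ep r\ge1/2$ for small $\ep$.

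\vskip2mm
\noindent{\it Step 3: Regularity.}
The functions $\widehat U$ and $\partial_\tau\widehat U$ are continuous and bounded by
$C\ep^{-6}e^{-|\xi|}$. Thus all spatial derivatives of $U$ and $\partial_\tau U$ are
continuous, and $U\in C([0,1];H^k)$ for every $k$. As $1+\ep r\ge1/2$, we can solve
\eqref{res} for $\partial_\tau U$ as a smooth function of $U,\nabla U,\nabla^2U$.
Repeated differentiation then shows that $U\in C^\infty([0,1]\times\R^3)$.
By the Hausdorff--Young inequality,
\[
\|\phi_j*U(\tau)\|_3\le C\|\widehat{\phi_j}\,\widehat U(\tau)\|_{3/2}
\le C\ep^{-6}\,2^{2j}e^{-2^{j-1}},
\]
and dominated convergence gives $U\in C([0,1];\dot B^s_{3,1})$ for $s>-2$.
These properties are preserved on returning to the variables $(t,x)$.

\vskip2mm
\noindent{\it Step 4: The limit of the temperature.}
By \eqref{app}, \eqref{err} and Lemma \ref{alg}, the functions
$U,\nabla U,\partial_\tau U$ are $O(1)$, the functions $r,\vartheta$ are $O(\ep)$, and
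\[
\nabla v=\nabla V+O(\ep)=e^{-\mu\tau}a(\ep^2y)\cos y_1\;e_1\otimes e_2+O(\ep).
\]
Since $Q(e_1\otimes e_2)=\mu$, the last component of $F(U)$ equals
$\mu e^{-2\mu\tau}a(\ep^2y)^2\cos^2y_1+O(\ep)$.
In the original variables we thus have $\theta^\ep=O(1)$ and
\[
(\partial_t-\kappa\Delta)\theta^\ep
=\ep^{-4}\Big(\mu e^{-2\mu t/\ep^4}a(x)^2\cos^2(x_1/\ep^2)+O(\ep)\Big).
\]
Multiply by $\psi\in\mathcal S(\R^3)$ and integrate over $[0,\ep^4]\times\R^3$.
The diffusion term contributes
$\kappa\int_0^{\ep^4}\!\int\theta^\ep\Delta\psi\,dx\,dt=O(\ep^4)$, so
\[
\int\theta^\ep(\ep^4,x)\psi(x)\,dx
=\frac{1-e^{-2\mu}}2\int a(x)^2\cos^2(x_1/\ep^2)\,\psi(x)\,dx+O(\ep),
\]
with constants that now depend on $\psi$ as well. By the Riemann--Lebesgue lemma, the
integral on the right tends to $\frac12\int a^2\psi\,dx$. This proves \eqref{lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$. Take $a$ from Proposition \ref{amp} and the corresponding solutions from
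Proposition \ref{sol}. By \eqref{lim}, for each $j$ the functions
$\phi_j*\theta^\ep(\ep^4)$ converge pointwise to $c_\mu\,\phi_j*a^2$.
Fatou's lemma, applied first in $x$ and then in $j$, yields
\begin{equation}\label{fatou}
\liminf_{\ep\to0}\|\theta^\ep(\ep^4)\|_{\dot B^{-1}_{3,1}}
\ge c_\mu\|a^2\|_{\dot B^{-1}_{3,1}}\ge c_\mu c_0N.
\end{equation}
So we can choose $\ep=\ep_N\le1/N$ small enough that both propositions apply and
\[
\|u_0^{\ep}\|_{\dot B^0_{3,1}}\le\frac{C_0}N,\qquad
\|\theta^{\ep}(\ep^4)\|_{\dot B^{-1}_{3,1}}\ge\frac{c_\mu c_0}2N.
\]
The constants $C_0,c_0,c_\mu>0$ do not depend on $N$. The theorem follows with
$u_{0,N}=u_0^{\ep_N}$, $T_N=\ep_N^4$ and
$(\rho_N,u_N,\theta_N)=(\rho^{\ep_N},u^{\ep_N},\theta^{\ep_N})$.
\end{proof}

\noindent{\bf Remark.}
The argument also covers the range $p>3$ of \cite{CMZ}. By \eqref{a} and
Lemma \ref{pot} with $p=\infty$, the bound \eqref{fatou} holds with
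$\dot B^{-2}_{\infty,1}$ in place of $\dot B^{-1}_{3,1}$, after changing $c_0$.
For $3\le p\le\infty$, Bernstein's inequality gives
$\dot B^0_{3,1}\hookrightarrow\dot B^{-1+3/p}_{p,1}$ and
$\dot B^{-2+3/p}_{p,1}\hookrightarrow\dot B^{-2}_{\infty,1}$.
One sequence of solutions therefore exhibits norm inflation for all these $p$ at once.

\end{document}
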